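\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Cu}{\mathrm{Cu}}

\begin{document}

\title{MF traces without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schafhauser proved that every trace on a reduced crossed product $A \rtimes_\lambda F$ by a free group is matricial field (MF), provided $A \otimes \Q$ is a direct limit of Elliott-Thomsen algebras with trivial $\mathrm{K}_1$-group. We give a short proof which uses no classification theorem, no K-theory or Cuntz semigroup, and no form of the Tikuisis-White-Winter Theorem. Their place is taken by piecewise linear interpolation and the lifting of projections modulo an AF ideal. The hypothesis on $\mathrm{K}_1$ is not needed.
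\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

By a trace we mean a tracial state. A trace $\tau$ on a C$^*$-algebra $A$ is \emph{matricial field} (MF) if, given a finite set $\F \subseteq A$ and $\varepsilon > 0$, some $*$-linear map $\varphi$ from $A$ to a matrix algebra $\M_k$ satisfies
\begin{equation}\label{eq:MF}
\|\varphi(ab) - \varphi(a)\varphi(b)\| < \varepsilon \quad \text{and} \quad |\tr(\varphi(a)) - \tau(a)| < \varepsilon \qquad (a, b \in \F).
\end{equation}
An algebra with a faithful MF trace is MF in the sense of Blackadar and Kirchberg \cite{BK}.

Haagerup and Thorbj{\o}rnsen \cite{HT} found such approximations for the reduced C$^*$-algebra of a free group $F$. Their theorem was applied to crossed products $A \rtimes_\lambda F$ by Kerr and Nowak \cite{KN} for commutative $A$, by Rainone \cite{Rainone} for AF-algebras, and by Rainone and Schafhauser \cite{RS} for AH-algebras of real rank zero. Schafhauser then proved the theorem below for building blocks with trivial $\mathrm{K}_1$-group, and so in particular for AI-algebras. This is Theorem 4.3 of \cite{S17}, the main result of that paper. Here $\Q$ is the universal UHF-algebra.

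\begin{theorem}\label{thm:Main}
Let $A$ be a C$^*$-algebra such that $A \otimes \Q$ is a sequential direct limit of Elliott-Thomsen algebras. For any action of a free group $F$ on $A$, all traces on $A \rtimes_\lambda F$ are MF.
\end{theorem}

We know of two earlier proofs, and both rest on classification. The one in \cite{S17} builds a morphism of Cuntz semigroups and applies the existence and uniqueness theorems of Ciuperca and Elliott \cite{CE} and Robert \cite{Robert}. For $F = \mathbb{Z}$, it uses instead the Tikuisis-White-Winter Theorem \cite{TWW} and a result of Dadarlat \cite{Dadarlat} on the Universal Coefficient Theorem (UCT). The second proof, in Section 6 of \cite{S20}, reaches much further. It covers locally Type I algebras, so the removal of the $\mathrm{K}_1$ hypothesis is not new. It depends on \cite{TWW} and on a classification of embeddings into the norm ultrapower $\Q_\omega$ by means of KK-theory and the UCT; see \cite{S26} for a recent account.

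The purpose of this paper is to prove Theorem \ref{thm:Main} by a direct construction. Given an Elliott-Thomsen algebra $C$, let $\theta : C \rightarrow D$ be restriction to a fine grid in $[0,1]$, and let $\psi : D \rightarrow C$ be piecewise linear interpolation. If $\beta$ is a $*$-homomorphism from $C$ to an AF-algebra, then
\[ \beta \circ \psi = (1 - h)\gamma_- + h\gamma_+, \]
where $\gamma_\pm$ are the $*$-homomorphisms given by rounding down and up to the grid, and $h$ is a positive contraction commuting with both. We replace $h$ by a projection \emph{without changing any traces}. This turns $\beta \circ \psi$ into a $*$-homomorphism $\rho$ such that $\rho \circ \theta$ is close to $\beta$, and the trace of $\rho$ is exactly that of $\beta \circ \psi$. Invariance of a trace under finitely many automorphisms now becomes a finite system of linear equations with integer coefficients. A rational solution is an approximately equivariant matrix model.

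The only deep result used is the Haagerup-Thorbj{\o}rnsen Theorem, which cannot be avoided, as it is the case $A = \mathbb{C}$ of Theorem \ref{thm:Main}. Like the earlier proofs, we also use the exactness of free groups and the description of traces on $A \rtimes_\lambda F$ by de la Harpe and Skandalis. The other results we quote are textbook facts.

Several of the ingredients are borrowed. Passing to biduals in order to get norm approximations by finite dimensional algebras is a known device; see \cite{DH}, \cite{Rordam}, and Section 2 of \cite{S26}. Projections lift modulo AF ideals by a theorem of L.\ G.\ Brown \cite{Brown}, of which Choi \cite{Choi} gave an elementary proof. The use of rational solutions, and the passage from equivariant models to reduced crossed products, follow \cite{KN, Rainone, RS}. For $F = \mathbb{Z}$ we use the lifting of relative commutants due to Sato \cite{Sato} and to Kirchberg and R{\o}rdam \cite{KR}. What we add is the exact control of the trace in Lemmas \ref{lem:Lifting} and \ref{lem:Rounding}, and the observation that this suffices for the whole theorem.

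Section \ref{sec:Prelim} collects the standard facts. The equivariant matrix models are built in Section \ref{sec:Models}, and Theorem \ref{thm:Main} is deduced in Section \ref{sec:Crossed}. Section \ref{sec:Cu} is independent of the rest. It shows that the morphisms of Cuntz semigroups constructed in \cite{S17} can be obtained from a single formula.

\section{Preliminaries}\label{sec:Prelim}

\subsection{Ultraproducts}

Fix a free ultrafilter $\omega$ on $\mathbb{N}$. We write $\prod_\omega A_n$ for a norm ultraproduct and $\R^\omega$ for the tracial ultrapower of the hyperfinite $\mathrm{II}_1$-factor. The canonical traces on $\M_k$, $\Q$, $\Q_\omega$, $\R^\omega$, and $\mathrm{C}^*_\lambda(F)$ are all denoted by $\tr$. We regard $\prod_\omega \M_{k(n)}$ as a unital subalgebra of $\Q_\omega$. By Kaplansky's Density Theorem, the natural trace-preserving map $q : \Q_\omega \rightarrow \R^\omega$ is onto. All tensor products are minimal C$^*$-tensor products.

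To show that a trace is MF, it is enough to satisfy \eqref{eq:MF} with maps into $\Q_\omega$. Indeed, using a Hamel basis of self-adjoint elements, lift such a map to a sequence of $*$-linear maps into $\Q$. Then choose a suitable term and compose it with the expectation onto a large matrix subalgebra.

\subsection{AF-Algebras}

A C$^*$-algebra is \emph{locally finite dimensional} if each finite subset lies arbitrarily close to a finite dimensional C$^*$-subalgebra. Commutative von Neumann algebras have this property. It passes to quotients, tensor products, and closures of increasing unions. We use the following facts; see \cite{Bratteli} or Chapter III of \cite{Davidson}, and \cite{Elliott} for (b).
\begin{enumerate}[(a)]
\item A separable, locally finite dimensional algebra is AF. Hence any separable subset of a locally finite dimensional algebra lies in an AF subalgebra: adjoin countably many finite dimensional subalgebras approximating it, and iterate.
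\item A hereditary subalgebra of an AF-algebra is AF. In particular, it has an approximate unit of projections.
\item Finitely many finite dimensional subalgebras of a unital, locally finite dimensional algebra can be moved into a common finite dimensional subalgebra, by conjugating each with a unitary as close to $1$ as desired.
\end{enumerate}

Put $L = L^\infty[0,1]$. If $N$ is a C$^*$-algebra with a trace $\tau$, we identify $N$ with $N \otimes 1 \subseteq N \otimes L$ and write $\tau$ also for the trace $\tau \otimes \int_0^1$. The algebra $L$ only serves to form convex combinations.

\subsection{Elliott-Thomsen Algebras}

\begin{definition}
An \emph{Elliott-Thomsen algebra} is an algebra
\begin{equation}\label{eq:ET}
C = \{ (e, f) \in E \oplus C([0,1], G) : f(0) = \partial_0(e),\ f(1) = \partial_1(e) \},
\end{equation}
where $\partial_0, \partial_1 : E \rightarrow G$ are $*$-homomorphisms of finite dimensional C$^*$-algebras. By a \emph{unital A$\mathcal{C}$-algebra} we mean a sequential direct limit of such algebras in which the maps $\partial_0, \partial_1$ and the connecting maps are all unital.
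\end{definition}

Adjoining a new unit to $C$ replaces $E$ by $E \oplus \mathbb{C}$ and $\partial_j$ by the unital map $(e,z) \mapsto \partial_j(e) + z(1 - \partial_j(1))$. So adjoining a new unit to any sequential direct limit of Elliott-Thomsen algebras gives a unital A$\mathcal{C}$-algebra.

Since $C$ has the ideal $C_0(0,1) \otimes G$ with quotient $E$, we have
\[ C^{**} = E \oplus \big( C_0(0,1)^{**} \otimes G \big). \]
Thus $C^{**}$ is locally finite dimensional, and it contains every pair $(e,f)$ with $e \in E$ and $f : (0,1) \rightarrow G$ bounded and Borel.

\begin{lemma}\label{lem:Envelope}
Let $\tau$ be a trace on a unital A$\mathcal{C}$-algebra $A$, with GNS-representation $\pi_\tau$. There is an AF-algebra $B$ with $\pi_\tau(A) \subseteq B \subseteq \pi_\tau(A)''$.
\end{lemma}

\begin{proof}
Let $\iota_n : C_n \rightarrow A$ be the maps from the building blocks. The algebras $\pi_\tau(\iota_n(C_n))''$ increase with $n$ and are quotients of the algebras $C_n^{**}$. The norm closure of their union is therefore locally finite dimensional. It contains $\pi_\tau(A)$, so (a) applies.
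\end{proof}

Note that $\tau$ induces a faithful trace on $\pi_\tau(A)''$, and hence on $B$. We denote it by $\tau$ as well.

\section{MF Approximations of Invariant Traces}\label{sec:Models}

We begin with the lifting of projections. The first paragraph of the proof is Brown's theorem \cite{Brown, Choi}, included for completeness.

\begin{lemma}\label{lem:Lifting}
Let $N$ be a unital C$^*$-algebra with a faithful trace $\tau$, and let $H$ be an AF ideal of $N$. If $h \in N$ is a positive contraction with $h - h^2 \in H$, then there is an $x \in H \otimes L$ such that $h + x$ is a projection and $\tau(x) = 0$.
\end{lemma}

\begin{proof}
The unitary $u = e^{2\pi i h}$ lies in $1 + H$. As $H$ is AF, we have $u = \lim_n e^{2\pi i b_n}$ for some self-adjoint $b_n \in H$ with $\|b_n\| \leq 1/2$. Represent $\ell^\infty(N)/c_0(N)$ faithfully on a Hilbert space and let $b$ be the class of $(b_n)$, so that $e^{2\pi i b} = u$. The subspace $\ker(u - 1)$ reduces $b$ and $h$. On it $b = 0$, and on its orthogonal complement $h$ is a Borel function of $u$. Hence $b$ commutes with $h$, and $e^{2\pi i(h-b)} = 1$. The spectrum of $h - b$ therefore lies in $\mathbb{Z} \cap [-1/2, 3/2] = \{0, 1\}$. So $h - b_n$ is almost a projection for large $n$, and functional calculus gives a projection $p \in h + H$.

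We now adjust the trace. If $h = h^2$, take $x = 0$. Otherwise $\delta = \tau(h - h^2) > 0$. The element $y = p - ph^2p$ lies in $pHp$, so by (b) there is a projection $e \in pHp$ with $\|(1-e)y(1-e)\| \leq \delta$. For the projection $p_- = p - e \in h + H$, this says $\|p_- - p_-h^2p_-\| \leq \delta$. Hence
\[ \tau(p_-) \leq \tau(h^2) + \delta = \tau(h). \]
Applying this to $1 - h$ and taking the complement gives a projection $p_+ \in h + H$ with $\tau(p_+) \geq \tau(h)$. Choose $s \in [0,1]$ with $s\tau(p_-) + (1-s)\tau(p_+) = \tau(h)$, and put
\[ x = (p_- - h) \otimes 1_{[0,s)} + (p_+ - h) \otimes 1_{[s,1]}. \qedhere \]
\end{proof}

The point of the next lemma is that $D$, $\theta$, and $\psi$ do not depend on $\beta$, and that the equality of traces is exact.

\begin{lemma}\label{lem:Rounding}
Let $C$ be as in \eqref{eq:ET} with $\partial_0, \partial_1$ unital, let $\F \subseteq C$ be finite, and let $\varepsilon > 0$. There are a finite dimensional C$^*$-algebra $D$, a unital $*$-homomorphism $\theta : C \rightarrow D$, and a linear map $\psi : D \rightarrow C$ with the following property. For every unital AF-algebra $B$ with a faithful trace $\tau$ and every unital $*$-homomorphism $\beta : C \rightarrow B$, there is a unital $*$-homomorphism $\rho : D \rightarrow B \otimes L$ such that
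\[ \tau \circ \rho = \tau \circ \beta \circ \psi \qquad \text{and} \qquad \|\rho(\theta(c)) - \beta(c)\| < \varepsilon \quad (c \in \F). \]
\end{lemma}

\begin{proof}
Choose $m$ so that $\|f(s) - f(t)\| \leq \varepsilon/3$ whenever $(e,f) \in \F$ and $|s - t| \leq 1/m$. Define
\begin{gather*}
D = \{ (e, g_0, \ldots, g_m) \in E \oplus G^{m+1} : g_0 = \partial_0(e),\ g_m = \partial_1(e) \}, \\
\theta(e,f) = \big(e, f(0), f(1/m), \ldots, f(1)\big).
\end{gather*}
For $d = (e, g_0, \ldots, g_m) \in D$, let $\psi(d) = (e,f)$, where $f$ is the piecewise linear function with nodes $f(j/m) = g_j$.

Given $\beta$, view $B$ inside $M = \pi_\tau(B)''$ and extend $\beta$ to a normal $*$-homomorphism $C^{**} \rightarrow M$. Consider the pairs $(e,f) \in C^{**}$ for which $f(t)$ depends only on $\lfloor mt \rfloor$. Their image under $\beta$ is a finite dimensional unital subalgebra $S \subseteq M$. Define unital $*$-homomorphisms $\gamma_\pm : D \rightarrow S$ and a positive contraction $h \in M \cap S'$ by
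\begin{gather*}
\gamma_-(d) = \beta\big(e,\ t \mapsto g_{\lfloor mt \rfloor}\big), \qquad \gamma_+(d) = \beta\big(e,\ t \mapsto g_{\lfloor mt \rfloor + 1}\big), \\
h = \beta\big(0,\ t \mapsto (mt - \lfloor mt \rfloor)1_G\big).
\end{gather*}
By construction,
\begin{equation}\label{eq:Interpolation}
\beta \circ \psi = (1-h)\gamma_- + h\gamma_+, \qquad \|\gamma_\pm(\theta(c)) - \beta(c)\| \leq \varepsilon/3 \quad (c \in \F).
\end{equation}

Let $J = \ker\theta$, the ideal of pairs $(0,f) \in C$ with $f$ vanishing on the grid. Let $K$ be the closed span of $\beta(J)B\beta(J)$, a hereditary subalgebra of $B$. The functions defining $h$ and $S$ jump only at grid points, so they multiply $J$ into itself. Hence $h$ and $S$ multiply $K$ into itself. Also, $h - h^2 \in \beta(J) \subseteq K$.

Choose matrix units $v^\nu_{ij}$ for $S$, where $\nu$ runs over the simple summands. Put $h_\nu = hv^\nu_{11}$ and $H_\nu = v^\nu_{11}Kv^\nu_{11}$. Then $H_\nu$ is AF by (b), is an ideal in $\mathrm{C}^*(1, h_\nu, H_\nu) \subseteq M$, and contains $h_\nu - h_\nu^2$. Lemma \ref{lem:Lifting} gives $x_\nu \in H_\nu \otimes L$ of trace zero such that $h_\nu + x_\nu$ is a projection, necessarily under $v^\nu_{11}$. Set
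\[ p = \sum_{\nu, i} v^\nu_{i1}(h_\nu + x_\nu)v^\nu_{1i} = h + \sum_{\nu, i} v^\nu_{i1}x_\nu v^\nu_{1i}. \]
This is a projection in $M \otimes L$ commuting with $S$. Since $(p-h)v^\nu_{ij} = v^\nu_{i1}x_\nu v^\nu_{1j}$, every element of $(p-h)S$ lies in $K \otimes L$ and has trace zero.

Now $\rho = (1-p)\gamma_- + p\gamma_+$ is a unital $*$-homomorphism, and by \eqref{eq:Interpolation},
\[ \rho(d) - \beta(\psi(d)) = (p-h)\big(\gamma_+(d) - \gamma_-(d)\big) \in (p-h)S. \]
So $\rho$ takes values in $B \otimes L$ and $\tau \circ \rho = \tau \circ \beta \circ \psi$. Finally, the estimate in \eqref{eq:Interpolation} gives $\|\rho(\theta(c)) - \beta(c)\| \leq 2\varepsilon/3$ for $c \in \F$.
\end{proof}

\begin{theorem}\label{thm:Models}
Let $\tau$ be a trace on a unital A$\mathcal{C}$-algebra $A$, and let $\alpha_1, \alpha_2, \ldots$ be automorphisms of $A$ preserving $\tau$. There are integers $k(n)$, a unital, trace-preserving $*$-homomorphism $\varphi : A \rightarrow \prod_\omega \M_{k(n)}$, and unitaries $u_j \in \prod_\omega \M_{k(n)}$ with $\mathrm{ad}(u_j) \circ \varphi = \varphi \circ \alpha_j$ for all $j$.
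\end{theorem}

\begin{proof}
Let $B$ be as in Lemma \ref{lem:Envelope}, and put $\alpha_0 = \mathrm{id}_A$. Fix $r \geq 1$, $\varepsilon > 0$, a building block $\iota : C \rightarrow A$, and a finite set $\F$ of contractions in $C$. The maps
\[ \beta_j = \pi_\tau \circ \alpha_j \circ \iota : C \rightarrow B \qquad (0 \leq j \leq r) \]
all induce the same trace on $C$. So Lemma \ref{lem:Rounding} gives unital $*$-homomorphisms $\theta : C \rightarrow D$ and $\rho_j : D \rightarrow B \otimes L$ with
\[ \tau \circ \rho_j = \tau \circ \rho_0 \qquad \text{and} \qquad \|\rho_j(\theta(c)) - \beta_j(c)\| < \varepsilon \quad (c \in \F \cup \F^2). \]
Conjugating $\rho_j$ by a unitary close to $1$ preserves these properties. By (c), we may thus assume that all the $\rho_j$ take values in one finite dimensional subalgebra $P \subseteq B \otimes L$.

Parametrize the traces $\tau'$ on $P$ by their values on minimal projections. The conditions $\tau' \circ \rho_j = \tau' \circ \rho_0$ need only be checked on minimal projections of $D$, so they form a finite system of linear equations with integer coefficients. The traces satisfying them form a rational polytope, which contains $\tau|_P$. Choose a rational point $\tau'$ of this polytope with $\|\tau' - \tau|_P\| < \varepsilon$. Clearing denominators, we get $\tau' = \tr \circ \pi$ for a unital representation $\pi : P \rightarrow \M_k$. The representations $\pi \circ \rho_j$ of $D$ have the same character, so there are unitaries $w_j \in \M_k$ with $\mathrm{ad}(w_j) \circ \pi \circ \rho_0 = \pi \circ \rho_j$.

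Extend $\pi$ to a unital, completely positive map $\tilde\pi : B \otimes L \rightarrow \M_k$, and put $\chi = \tilde\pi \circ \pi_\tau : A \rightarrow \M_k$. On $\F \cup \F^2$, the map $\chi \circ \alpha_j \circ \iota$ is within $\varepsilon$ of the $*$-homomorphism $\pi \circ \rho_j \circ \theta$. Hence for $a, b \in \iota(\F)$ and $j \leq r$,
\begin{gather*}
\|\chi(ab) - \chi(a)\chi(b)\| < 3\varepsilon, \qquad |\tr(\chi(a)) - \tau(a)| < 3\varepsilon, \\
\|w_j\chi(a)w_j^* - \chi(\alpha_j(a))\| < 2\varepsilon.
\end{gather*}
Carry this out for each $n$ with $r = n$, $\varepsilon = 1/n$, and the sets $\iota(\F)$ increasing to a dense subset of the unit ball of $A$. The resulting sequences of contractive maps $\chi$ and unitaries $w_j$ define $\varphi$ and $u_j$.
\end{proof}

\section{Traces on Crossed Products}\label{sec:Crossed}

For non-abelian free groups we use the same three results as the earlier proofs. The first is from \cite{HT}, the second is Proposition 5.1.8 of \cite{BO}, and the third is from \cite{HS}.

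\begin{theorem}\label{thm:Free}
Let $F$ be a countable, non-abelian free group.
\begin{enumerate}
\item \textup{(Haagerup, Thorbj{\o}rnsen)} There is a unital, trace-preserving embedding $\mathrm{C}^*_\lambda(F) \rightarrow \Q_\omega$.
\item The algebra $\mathrm{C}^*_\lambda(F)$ is exact.
\item \textup{(de la Harpe, Skandalis)} If $F$ acts on a unital C$^*$-algebra $A$, then any trace on $A \rtimes_\lambda F$ vanishes on $a\lambda_s$ for all $a \in A$ and $s \neq 1$.
\end{enumerate}
\end{theorem}

Part (3) fails for $F = \mathbb{Z}$, and this is where \cite{S17} appeals to the Tikuisis-White-Winter Theorem. We will instead multiply the unitary from Theorem \ref{thm:Models} by a unitary commuting with $\varphi(A)$, chosen to produce the required trace.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $\sigma$ be a trace on $A \rtimes_\lambda F$. Any finite subset of $A \rtimes_\lambda F$ lies in the crossed product by a countable subgroup, and $*$-linear maps extend from subalgebras. So we may assume $F$ is countable. Let $A_1$ be $A \otimes \Q$ with a new unit adjoined, where $F$ acts trivially on $\Q$. The trace $\sigma \otimes \tr$ extends from the ideal $(A \rtimes_\lambda F) \otimes \Q$ to a trace on $A_1 \rtimes_\lambda F$, and $\sigma$ is MF if this extension is. So we may also assume $A$ is a unital A$\mathcal{C}$-algebra.

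The trace $\tau = \sigma|_A$ is invariant. Applying Theorem \ref{thm:Models} to the free generators of $F$ gives a covariant representation $(\varphi, u)$ of $(A, F)$ in $\prod_\omega \M_{k(n)} \subseteq \Q_\omega$ with $\tr \circ \varphi = \tau$. If $F$ is trivial, we are done.

\emph{Case 1: $F$ is non-abelian.} We argue as in Theorem 3.9 of \cite{RS}. Consider the $*$-homomorphisms
\[ A \rtimes_\lambda F \longrightarrow \Big(\prod\nolimits_\omega \M_{k(n)}\Big) \otimes \mathrm{C}^*_\lambda(F) \longrightarrow \prod\nolimits_\omega \big(\M_{k(n)} \otimes \mathrm{C}^*_\lambda(F)\big). \]
The first is $a\lambda_s \mapsto \varphi(a)u_s \otimes \lambda_s$, which exists by Fell's absorption principle. The second is $(x_n) \otimes y \mapsto (x_n \otimes y)$, which exists by exactness. By Theorem \ref{thm:Free}(3), the limit trace on the right pulls back to $\sigma$. Lift the composition to a sequence of $*$-linear maps. Given $\F$ and $\varepsilon$, some term of this sequence satisfies \eqref{eq:MF} for $\sigma$. By Theorem \ref{thm:Free}(1), its codomain has a trace-preserving embedding into $\M_{k(n)} \otimes \Q_\omega \cong \Q_\omega$. Hence $\sigma$ is MF.

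\emph{Case 2: $F = \mathbb{Z}$.} Write $u$ and $\lambda$ for the unitaries corresponding to the generator. The algebra $A \rtimes_\lambda \mathbb{Z} = A \rtimes \mathbb{Z}$ is separable and nuclear. So $\sigma$ is amenable, and there is a unital $*$-homomorphism $\Phi : A \rtimes \mathbb{Z} \rightarrow \R^\omega$ with $\tr \circ \Phi = \sigma$ (Proposition 6.3.4 and Theorem 6.2.7 of \cite{BO}). We will lift $\Phi$ along $q : \Q_\omega \rightarrow \R^\omega$.

Both $\Phi|_A$ and $q \circ \varphi$ induce trace-preserving embeddings of $\pi_\tau(A)''$ into the $\mathrm{II}_1$-factor $\R^\omega$. These are unitarily equivalent on each finite dimensional subalgebra. By a diagonal argument, they are unitarily equivalent on the AF-algebra of Lemma \ref{lem:Envelope}. After conjugating $\Phi$, we may therefore assume $\Phi|_A = q \circ \varphi$. The unitary $q(u)^*\Phi(\lambda)$ then lies in the von Neumann algebra $\R^\omega \cap \Phi(A)'$, so it equals $e^{ix}$ for a self-adjoint $x \in \R^\omega \cap \Phi(A)'$.

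Next we lift $x$ to the commutant of $\varphi(A)$, as in \cite{KR}. Let $y_0 \in \Q_\omega$ be any self-adjoint lift of $x$, and note that $[y_0, \varphi(A)] \subseteq \ker q$. Let $e$ run through an approximate unit of $\ker q$ which is quasicentral in $\Q_\omega$. The elements $y_e = (1-e)y_0(1-e)$ are self-adjoint and bounded, and they satisfy
\[ \tr\big((y_e - y_0)^2\big) = 0 \qquad \text{and} \qquad \|[y_e, \varphi(a)]\| \rightarrow 0 \quad (a \in A). \]
As $A$ is separable, a diagonal argument gives a self-adjoint $y \in \Q_\omega \cap \varphi(A)'$ with $\tr((y - y_0)^2) = 0$, that is, with $q(y) = x$.

The pair $(\varphi, ue^{iy})$ is covariant, and $q(ue^{iy}) = \Phi(\lambda)$. It integrates to a $*$-homomorphism $\Psi : A \rtimes \mathbb{Z} \rightarrow \Q_\omega$ with $q \circ \Psi = \Phi$. Thus $\tr \circ \Psi = \sigma$, and $\sigma$ is MF.
\end{proof}

\section{States on Cuntz Semigroups}\label{sec:Cu}

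We close with a direct proof of Theorems 1.2 and 3.4 of \cite{S17}, which the argument above bypasses. As in \cite{CEI}, a \emph{Cuntz semigroup} is a positively ordered abelian monoid in which increasing sequences have suprema, each element is the supremum of a sequence increasing for compact containment $\ll$, and addition respects these suprema and $\ll$. A $\Cu$-morphism preserves all of this structure. An \emph{order unit} is an element $e \ll e$ such that $\sup_n ne$ is the largest element. A \emph{state} is a map to $[0,\infty]$ which preserves zero, addition, order, and suprema of increasing sequences, and sends $e$ to $1$. A trace $\tau$ on a unital C$^*$-algebra $A$ induces a state $\Cu(\tau)$ on $(\Cu(A), \langle 1 \rangle)$.

The splitting of the trace used below comes from Theorem 4.8 of \cite{RS}, and the regularization over $x' \ll x$ is a familiar one (compare \cite{APT}). Combining them removes the reduction to algebraic semigroups in \cite{S17}, along with its countability hypotheses.

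\begin{theorem}
For any state $\mu$ on a Cuntz semigroup $T$ with order unit $e$, there is a $\Cu$-morphism $\kappa : T \rightarrow \Cu(\Q_\omega)$ with $\kappa(e) = \langle 1 \rangle$ and $\Cu(\tr) \circ \kappa = \mu$.
\end{theorem}

\begin{proof}
Using a basis of $\mathbb{R}$ over $\mathbb{Q}$ containing $1$, choose $\mathbb{Q}$-linear maps $\ell_n : \mathbb{R} \rightarrow \mathbb{Q}$ with $\ell_n(1) = 1$ and $\ell_n(t) \rightarrow t$ for every $t$. Given $t \geq 0$, fix an integer $k > t$. For large $n$, there is a projection $p_n \in \M_k \otimes \Q$ with $(\mathrm{Tr} \otimes \tr)(p_n) = \ell_n(t)$, unique up to equivalence. Let $c(t) \in \Cu(\Q_\omega)$ be the class of the projection $(p_n)$. Then $c$ is additive, hence increasing. Moreover $c(t) \ll c(t)$, $c(1) = \langle 1 \rangle$, and $\Cu(\tr)(c(t)) = t$.

If $x' \ll x$ in $T$, then $x' \leq ne$ for some $n$, so $\mu(x')$ is finite. Define
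\[ \kappa(x) = \sup_{x' \ll x} c(\mu(x')) = \sup_n c(\mu(x_n)), \]
where $(x_n)$ is any $\ll$-increasing sequence with supremum $x$. The two expressions agree because such a sequence is cofinal among the $x' \ll x$. The second expression shows that $\kappa$ preserves zero, addition, the order unit, and the state. The first shows that $\kappa$ preserves order, and also suprema of increasing sequences, since $x' \ll \sup_n y_n$ implies $x' \ll y_n$ for some $n$. Finally, if $x \ll y$, then $\kappa(x) \leq c(\mu(x)) \ll c(\mu(x)) \leq \kappa(y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APT} R.\ Antoine, F.\ Perera, and H.\ Thiel, \emph{Abstract bivariant Cuntz semigroups}, Int.\ Math.\ Res.\ Not.\ (2020), 5342--5386.

\bibitem{BK} B.\ Blackadar and E.\ Kirchberg, \emph{Generalized inductive limits of finite-dimensional C$^*$-algebras}, Math.\ Ann.\ \textbf{307} (1997), 343--380.

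\bibitem{Bratteli} O.\ Bratteli, \emph{Inductive limits of finite dimensional C$^*$-algebras}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{171} (1972), 195--234.

\bibitem{Brown} L.\ G.\ Brown, \emph{Extensions of AF algebras: the projection lifting problem}, Proc.\ Sympos.\ Pure Math.\ \textbf{38}, Part 1, Amer.\ Math.\ Soc., 1982, 175--176.

\bibitem{BO} N.\ P.\ Brown and N.\ Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Grad.\ Stud.\ Math.\ \textbf{88}, Amer.\ Math.\ Soc., 2008.

\bibitem{Choi} M.-D.\ Choi, \emph{Lifting projections from quotient C$^*$-algebras}, J.\ Operator Theory \textbf{10} (1983), 21--30.

\bibitem{CE} A.\ Ciuperca and G.\ A.\ Elliott, \emph{A remark on invariants for C$^*$-algebras of stable rank one}, Int.\ Math.\ Res.\ Not.\ (2008), Art.\ ID rnm158.

\bibitem{CEI} K.\ T.\ Coward, G.\ A.\ Elliott, and C.\ Ivanescu, \emph{The Cuntz semigroup as an invariant for C$^*$-algebras}, J.\ Reine Angew.\ Math.\ \textbf{623} (2008), 161--193.

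\bibitem{Dadarlat} M.\ Dadarlat, \emph{Some remarks on the universal coefficient theorem in KK-theory}, Math.\ Scand.\ \textbf{93} (2003), 73--90.

\bibitem{Davidson} K.\ R.\ Davidson, \emph{C$^*$-algebras by example}, Fields Inst.\ Monogr.\ \textbf{6}, Amer.\ Math.\ Soc., 1996.

\bibitem{DH} H.\ Ding and D.\ Hadwin, \emph{Approximate equivalence in von Neumann algebras}, Sci.\ China Ser.\ A \textbf{48} (2005), 239--247.

\bibitem{Elliott} G.\ A.\ Elliott, \emph{Automorphisms determined by multipliers on ideals of a C$^*$-algebra}, J.\ Funct.\ Anal.\ \textbf{23} (1976), 1--10.

\bibitem{HT} U.\ Haagerup and S.\ Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann.\ of Math.\ (2) \textbf{162} (2005), 711--775.

\bibitem{HS} P.\ de la Harpe and G.\ Skandalis, \emph{Powers' property and simple C$^*$-algebras}, Math.\ Ann.\ \textbf{273} (1986), 241--250.

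\bibitem{KN} D.\ Kerr and P.\ W.\ Nowak, \emph{Residually finite actions and crossed products}, Ergodic Theory Dynam.\ Systems \textbf{32} (2012), 1585--1614.

\bibitem{KR} E.\ Kirchberg and M.\ R{\o}rdam, \emph{Central sequence C$^*$-algebras and tensorial absorption of the Jiang-Su algebra}, J.\ Reine Angew.\ Math.\ \textbf{695} (2014), 175--214.

\bibitem{Rainone} T.\ Rainone, \emph{MF actions and K-theoretic dynamics}, J.\ Funct.\ Anal.\ \textbf{267} (2014), 542--578.

\bibitem{RS} T.\ Rainone and C.\ Schafhauser, \emph{Crossed products of nuclear C$^*$-algebras and their traces}, Adv.\ Math.\ \textbf{347} (2019), 105--149; arXiv:1601.06090.

\bibitem{Robert} L.\ Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv.\ Math.\ \textbf{231} (2012), 2802--2836.

\bibitem{Rordam} M.\ R{\o}rdam, \emph{A purely infinite AH-algebra and applications to AF-embeddability}, Israel J.\ Math.\ \textbf{141} (2004), 61--82.

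\bibitem{Sato} Y.\ Sato, \emph{Discrete amenable group actions on von Neumann algebras and invariant nuclear C$^*$-subalgebras}, arXiv:1104.4339.

\bibitem{S17} C.\ Schafhauser, \emph{MF traces and the Cuntz semigroup}, arXiv:1705.06555.

\bibitem{S20} C.\ Schafhauser, \emph{Subalgebras of simple AF-algebras}, Ann.\ of Math.\ (2) \textbf{192} (2020), 309--352.

\bibitem{S26} C.\ Schafhauser, \emph{On the AF embedding problem}, arXiv:2611.27471.

\bibitem{TWW} A.\ Tikuisis, S.\ White, and W.\ Winter, \emph{Quasidiagonality of nuclear C$^*$-algebras}, Ann.\ of Math.\ (2) \textbf{185} (2017), 229--284.

\end{thebibliography}

\end{document}
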